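\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Smooth double EPW sextics and quadrics of rank four]
{Smooth double EPW sextics and quadrics of rank four through
Gushel--Mukai surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Beri determines the K3 surfaces of degree $10$ that give rise to
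a smooth double EPW sextic, both in terms of curves on the surface and in
terms of six divisors in the moduli space. We give a short proof by linear
algebra and projective geometry. Where the original argument uses periods and
ample cones of hyper-K\"ahler fourfolds, we use a $2\times 2$ determinant.
\end{abstract}

\maketitle

\section{Introduction}

A double EPW sextic is a fourfold $X_A$ built from a Lagrangian subspace
$A\subset\bw3\IC^6$. O'Grady \cite{OG06,OG13} proved that the smooth ones are
hyper-K\"ahler manifolds. One source of Lagrangian subspaces is the family of
Gushel--Mukai (GM) surfaces, which are K3 surfaces of degree $10$ in $\IP^6$.
The construction $S\mapsto A(S)$ goes back to O'Grady, and was extended by
Iliev and Manivel \cite{IM} and by Debarre and Kuznetsov \cite{DK}. We recall
it in Section~\ref{sec:prelim}.

\medskip

\emph{For which $S$ is the fourfold $X_{A(S)}$ smooth?} The complete answer
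is due to Beri \cite[Theorem 1.1]{Beri}. Section~\ref{sec:main} contains a
simpler proof of it, in the detailed form of Theorems~\ref{thm:curves}
and~\ref{thm:divisors}.

\begin{teo}[Beri]\label{thm:main}
For a strongly smooth GM surface $S$, the fourfold $X_{A(S)}$ is smooth
exactly when there is no line and no quintic elliptic pencil on $S$.
A polarized K3 surface of degree $10$ is a GM surface with hyper-K\"ahler
$X_{A(S)}$ exactly when its moduli point is outside
\[
D_{1,0}\cup D_{2,0}\cup D_{3,0}\cup D_{4,0}\cup D_{5,0}\cup D_{1,-2}.
\]
\end{teo}

The deepest step in \cite{Beri} shows that a quintic elliptic pencil $|E|$
makes $X_{A(S)}$ singular. It passes to the Hilbert square of $S$, and uses
the period map, O'Grady's duality involution, Eichler's criterion and the
description of the ample cone of a hyper-K\"ahler fourfold. Here is our
replacement. Let $H$ be the hyperplane class, and take independent sections
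$s_0,s_1$ of $E$ and $t_0,t_1$ of $H-E$. Then $\det(s_it_j)$ is a quadric of
rank at most $4$ through $S$. It cannot be one of the Pl\"ucker equations,
and so it gives a singular point of $X_{A(S)}$.

The same determinant shows that strongly smooth surfaces avoid
$D_{1,0},\dots,D_{4,0}$. For lines, one dimension formula gives both
implications, with no case distinction. We also prove the statements on
$D_{1,0},\dots,D_{4,0}$ that \cite{Beri} quotes from Greer, Li and Tian
\cite{GLT}, without the classification of singular linear sections of
$G(2,5)$ used there. Beyond standard facts and the basic description of $S$
and $A(S)$, we rely on two results, both also needed in \cite{Beri}:
O'Grady's smoothness criterion (Theorem~\ref{thm:OG}) and, for the statement
on moduli only, Mukai's theorem (Theorem~\ref{thm:Mukai}).

\medskip

Several ingredients come from earlier work. We keep from \cite{Beri} the
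division of the singular points into two kinds, and the use of the rulings of
a rank $4$ quadric to produce pencils. The determinantal quadric of two
pencils is classical: see \cite{AM} for canonical curves, and
\cite[Proposition 9.1]{FR} and \cite[Proposition 3.3]{Ram} for K3 surfaces.
For the dictionary between Lagrangian subspaces and quadratic forms see
\cite[Appendix C]{DK}. Our formulas \eqref{eq:out} and \eqref{eq:in} are
versions of \cite[Propositions 3.13 and 4.5]{DK}; for their use in the study
of linear spaces on GM varieties see \cite{DKlin}.
Proposition~\ref{prop:strong} reproves results of \cite{DK} and \cite{GLT},
and the elliptic quartics in its proof also occur in \cite{HK}. Our
contribution is to observe that these elementary tools suffice for the whole
of Theorem~\ref{thm:main}.

\subsection{Notations}

We work over $\IC$, and $V_k$ denotes a vector space of dimension $k$. A
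\emph{quadric} is the hypersurface defined by a nonzero quadratic form, and
its \emph{vertex} is the projectivized kernel of the form.

Let $\mathcal K_{10}$ be the moduli space of K3 surfaces $S$ with an ample
class $H$ of square $10$. The \emph{degree} of $D\in\NS(S)$ is $H\cdot D$,
and $D$ is \emph{isotropic} if $D^2=0$. A \emph{quintic elliptic pencil} is
the pencil $|E|$ of a smooth elliptic curve $E\subset S$ of degree~$5$. We
use the following standard facts. The first is Riemann--Roch, and the other
two are in \cite{SD}.
\begin{itemize}
\item[(K1)] If $H\cdot D>0$, then $h^0(D)\geq 2+D^2/2$. No class of degree
$0$ has square $-2$.
\item[(K2)] If $N\neq0$ is effective and isotropic, and $|N|$ has no fixed
component, then $N=kE$ for a smooth elliptic curve $E$, and $h^0(N)=k+1$.
\item[(K3)] If there is no isotropic class of degree $1$ or $2$, then $H$ is
very ample.
\end{itemize}

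\section{EPW sextics and Gushel--Mukai surfaces}\label{sec:prelim}

\subsection{Double EPW sextics}

Let $A\subset\bw3V_6$ be Lagrangian for the wedge product. For
$0\ne u\in V_6$ put $F_u=u\wedge\bw2V_6$, and let
\[
Y_A^{\geq k}=\{[u]\in\IP(V_6)\mid \dim(A\cap F_u)\geq k\}.
\]
We write $A\in\Sigma$ if $A$ contains a nonzero decomposable vector. Whenever
$Y_A^{\geq1}\neq\IP(V_6)$, in particular for $A\notin\Sigma$, this locus is a
sextic hypersurface with a natural double cover $X_A$, the \emph{double EPW
sextic}.

\begin{teo}[O'Grady \cite{OG06,OG13}]\label{thm:OG}
The fourfold $X_A$ is defined and smooth if and only if $A\notin\Sigma$ and
$Y_A^{\geq3}=\emptyset$. It is then a hyper-K\"ahler manifold.
\end{teo}

\subsection{Gushel--Mukai surfaces}

Fix a volume form on $V_5$. The Grassmannian $G(2,V_5)\subset\IP(\bw2V_5)$ is
cut out by the Pl\"ucker forms
\[
P_v(w,w')=\vol(v\wedge w\wedge w'),\qquad v\in V_5.
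\]

\begin{defi}
Let $W\subset\IC\oplus\bw2V_5$ be a subspace of dimension $7$, with
projection $\mu\colon W\to\bw2V_5$. Let $M\subset\IP(W)$ be the scheme
defined by the forms $\mu^*P_v$, and let $Q\subset\IP(W)$ be a quadric, with
equation $q$. If $S=M\cap Q$ is a smooth irreducible surface, it is called a
\emph{GM surface}.

It is \emph{ordinary} if $\mu$ is injective, and \emph{special} otherwise. In
the ordinary case we regard $W$ as a subspace of $\bw2V_5$, so that
$M=\IP(W)\cap G(2,V_5)$. As in \cite{Beri}, we call $S$ \emph{strongly
smooth} if it is ordinary and $M$ is smooth.
\end{defi}

The scheme $M$ is connected of pure dimension $3$, and $S$ is a K3 surface
whose hyperplane class $H$ has square $10$. By \cite[Theorem 2.3]{DK} and its
proof,
\begin{equation}\label{eq:ideal}
H^0(S,H)=W^\vee,\qquad
H^0(\IP(W),\mathcal I_S(2))=\{\mu^*P_v\mid v\in V_5\}\oplus\IC q\cong\IC^6 .
\end{equation}
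Thus $S$ spans $\IP(W)$, and a quadric through $S$ either contains $M$ or is
the quadric $Q_v$ with equation $q+\mu^*P_v$ for a unique $v\in V_5$.

A pair $(S,H)\in\mathcal K_{10}$ is \emph{Brill--Noether general} if
$h^0(D)\,h^0(H-D)<7$ for every class $D\neq0,H$.

\begin{teo}[Mukai \cite{Mukai}; see {\cite[Theorem 2.16]{DK}}]
\label{thm:Mukai}
A pair $(S,H)\in\mathcal K_{10}$ is a GM surface, ordinary or special, if and
only if it is Brill--Noether general.
\end{teo}

\subsection{The associated Lagrangian subspace}

Put $V_6=V_5\oplus\IC x$. Each element of $\bw3V_6$ is uniquely of the form
$\eta+x\wedge w$, with $\eta\in\bw3V_5$ and $w\in\bw2V_5$. We view $\eta$ as
the linear form $\vol(\eta\wedge\cdot)$ on $\bw2V_5$, that is, as a skew form
on $V_5$. A nonzero $\eta$ is decomposable exactly when this skew form has
rank $2$.

For a subspace $U\subset\bw2V_5$ with a symmetric bilinear form $b$, set
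\[
\Lambda(U,b)=\{\eta+x\wedge w\mid w\in U,\ \eta|_U=-b(w,\cdot)\}.
\]
The Lagrangian subspace of an ordinary GM surface is
\[
A(S)=\Lambda(W,q);
\]
this is the construction of \cite[Theorem 3.6]{DK}. Clearly
\begin{equation}\label{eq:perp}
A(S)\cap\bw3V_5=\mu(W)^\perp .
\end{equation}
A special surface also has a Lagrangian subspace $A(S)$. We only need to know
that \eqref{eq:perp} still holds for it \cite[Proposition 3.13]{DK}.

\section{K3 surfaces with a smooth double EPW sextic}\label{sec:main}

\begin{defi}
We write $(S,H)\in D_{d,n}\subset\mathcal K_{10}$ if there is a class $D$ of
degree $d$ and square $n$ such that $\IZ H\oplus\IZ D$ is primitive in
$\NS(S)$.
\end{defi}

We prove the following two statements, which correspond to
\cite[Theorems 3.2 and 3.3]{Beri}. Together with Theorems~\ref{thm:OG}
and~\ref{thm:Mukai}, they give Theorem~\ref{thm:main}.

\begin{teo}\label{thm:curves}
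Let $S$ be a GM surface. Then $X_{A(S)}$ is smooth exactly when $S$ is
strongly smooth and has no line and no quintic elliptic pencil.
\end{teo}

\begin{teo}\label{thm:divisors}
Let $(S,H)\in\mathcal K_{10}$.
\begin{enumerate}
\item It is Brill--Noether general if and only if it is outside
$D_{1,0}\cup D_{2,0}\cup D_{3,0}$.
\item In that case, $S$ is strongly smooth $\iff A(S)\notin\Sigma
\iff (S,H)\notin D_{4,0}$.
\end{enumerate}
If $S$ is strongly smooth and $A=A(S)$, then moreover:
\begin{enumerate}\setcounter{enumi}{2}
\item $Y_A^{\geq3}$ has a point in $\IP(V_5)$ if and only if
$(S,H)\in D_{1,-2}$;
\item $Y_A^{\geq3}$ has a point outside $\IP(V_5)$ if and only if
$(S,H)\in D_{5,0}$.
\end{enumerate}
\end{teo}

\subsection{The third stratum}

\begin{lemma}\label{lem:stratum}
Let $S$ be an ordinary GM surface, $A=A(S)$ and $v\in V_5$.
\begin{enumerate}
\item $[x+v]\in Y_A^{\geq3}$ if and only if $Q_v$ has rank at most $4$.
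\item For $v\neq0$, $[v]\in Y_A^{\geq3}$ if and only if
$S\cap\IP(v\wedge V_5)$ contains a line.
\end{enumerate}
In particular, $Y_A^{\geq3}$ meets $\IP(V_5)$ if and only if $S$ contains a
line.
\end{lemma}

\begin{proof}
For any two pairs $(U,b)$ and $(U',b')$ we have
\begin{equation}\label{eq:dim}
\dim\bigl(\Lambda(U,b)\cap\Lambda(U',b')\bigr)
=\codim(U+U')+\corank\bigl((b-b')|_{U\cap U'}\bigr).
\end{equation}
Indeed, consider the map $\eta+x\wedge w\mapsto w$ on the intersection. Its
kernel is $(U+U')^\perp$. A vector $w\in U\cap U'$ is in its image exactly
when the linear forms $b(w,\cdot)$ on $U$ and $b'(w,\cdot)$ on $U'$ have a
common extension, that is, when they agree on $U\cap U'$.

(1) We have $F_{x+v}=\{v\wedge w+x\wedge w\mid w\in\bw2V_5\}
=\Lambda(\bw2V_5,-P_v)$. So \eqref{eq:dim} gives
\begin{equation}\label{eq:out}
\dim(A\cap F_{x+v})=7-\rk Q_v .
\end{equation}

(2) The space $v\wedge V_5$ has dimension $4$ and annihilator
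$v\wedge\bw2V_5$, so $F_v=\Lambda(v\wedge V_5,0)$. Put
$L_v=W\cap(v\wedge V_5)$, $\ell=\dim L_v$ and $r=\rk(q|_{L_v})$. The
codimension of $W+v\wedge V_5$ is $10-(7+4-\ell)=\ell-1$, so \eqref{eq:dim}
gives
\begin{equation}\label{eq:in}
\dim(A\cap F_v)=2\ell-r-1 .
\end{equation}
The maximal isotropic subspaces of $q|_{L_v}$ have dimension
$\lfloor(2\ell-r)/2\rfloor$. Hence $[v]\in Y_A^{\geq3}$ exactly when
$Q\cap\IP(L_v)$ contains a line. As $\IP(v\wedge V_5)\subset G(2,V_5)$, we
have $Q\cap\IP(L_v)=S\cap\IP(v\wedge V_5)$.

The last assertion holds because each line of $G(2,V_5)$ lies in
$\IP(v\wedge V_5)$ for a unique $[v]$.
\end{proof}

\subsection{Quadrics of rank four}

\begin{lemma}\label{lem:vertex}
Let $S$ be an ordinary GM surface.
\begin{enumerate}
\item The vertex of each $Q_v$ is disjoint from $M$.
\item If $S$ is strongly smooth, every quadric of rank at most $4$ through
$S$ is one of the $Q_v$.
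\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $S=M\cap Q_v$ as schemes. A point $p\in M$ of the vertex would
lie on $S$, and $T_pS=T_pM$ would have dimension at least $3$.

(2) By the Lefschetz theorem, $\Pic(M)$ is generated by the hyperplane class,
so all hyperplane sections of $M$ are prime divisors. A quadric of rank at
most $4$ has an equation $ab-cd$, with $a,b,c,d$ linear forms. Suppose that
it contains $M$. Since $M$ is irreducible and spans $\IP(W)$, the polynomial
$ab-cd$ is irreducible, and in particular $a,b,c,d$ are nonzero. But the
equality of the divisors of $ab$ and $cd$ on $M$ makes $a$ proportional to
$c$ or to $d$, so that $a$ divides $ab-cd$. This is a contradiction, and we
conclude by \eqref{eq:ideal}.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{prop:pencil}
For a strongly smooth GM surface $S$, the following are equivalent:
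\begin{itemize}
\item[(a)] $Y_{A(S)}^{\geq3}$ has a point outside $\IP(V_5)$;
\item[(b)] $S$ lies on a quadric of rank at most $4$;
\item[(c)] $S$ has a quintic elliptic pencil;
\item[(d)] $S$ has an isotropic class of degree $d$, with $1\leq d\leq5$.
\end{itemize}
Moreover, every class as in \textup{(d)} has degree $5$.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:stratum}(1) and~\ref{lem:vertex}(2) give
(a)$\Leftrightarrow$(b), and (c)$\Rightarrow$(d) is trivial. We also note the
following consequence of Lemma~\ref{lem:vertex}.
\begin{itemize}
\item[$(*)$] If $S$ lies on a quadric $z_{00}z_{11}-z_{01}z_{10}=0$, then the
four linear forms $z_{ij}$ have no common zero on $S$.
\end{itemize}
Indeed, a common zero would lie in the vertex.

(b)$\Rightarrow$(c). Write the quadric as in $(*)$. The $z_{ij}$ define a
morphism from $S$ to the Segre quadric $\IP^1\times\IP^1\subset\IP^3$.
Pulling back the two rulings gives $H=E+E'$, with $E$ and $E'$ isotropic and
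base point free. Both have degree $E\cdot E'=H^2/2=5$. By (K2), $E=kE_0$ for
a smooth elliptic curve $E_0$. Such a curve has degree at least $3$, so
$k=1$. The same holds for $E'$.

(d)$\Rightarrow$(b). Let $E$ be the given class. Then $H-E$ has positive
degree and square $10-2d\geq0$. By (K1) we can choose independent sections
$s_0,s_1\in H^0(E)$ and independent sections $t_0,t_1\in H^0(H-E)$. The
products $z_{ij}=s_it_j$ are nonzero linear forms on $W$, by
\eqref{eq:ideal}, and
\[
z_{00}z_{11}-z_{01}z_{10}
\]
vanishes on $S$. This polynomial is nonzero, because $z_{00}$ is proportional
neither to $z_{01}$ nor to $z_{10}$. This proves (b).

Finally, $(*)$ shows that $t_0$ and $t_1$ have no common zero. Hence
$(H-E)^2=0$, that is, $d=5$.
\end{proof}

\subsection{Strong smoothness}

\begin{prop}\label{prop:strong}
For a GM surface $S$, the following are equivalent:
\begin{itemize}
\item[(a)] $S$ is not strongly smooth;
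\item[(b)] $\mu(W)^\perp$ contains a skew form of rank $2$;
\item[(c)] $S$ has an isotropic class of degree $4$;
\item[(d)] $A(S)\in\Sigma$.
\end{itemize}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). If $S$ is special, $\IP(\mu(W)^\perp)$ is a $\IP^3$ in
$\IP^9$, so it meets the sixfold $G(2,V_5^\vee)$. If $S$ is ordinary,
$\IP(W)$ fails to be transverse to $G(2,V_5)$ at some point $[V_2]$. Then a
nonzero skew form annihilates both $W$ and the tangent space $V_2\wedge V_5$.
Its kernel contains $V_2$, so it has rank $2$.

(b)$\Rightarrow$(c). Let $f\wedge g$ be the form and put $V_4=\ker f$. The
subspace $\bw2V_4\subset\bw2V_5$ is defined by the $4$-dimensional space of
equations $f\wedge V_5^\vee$, one of which vanishes on $\mu(W)$. So we can
choose a $\IP^3$ inside $\IP(\mu^{-1}(\bw2V_4))$. The forms $\mu^*P_v$ with
$v\in V_4$ vanish on it, so the scheme $C=S\cap\IP^3$ is defined in $\IP^3$
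by two quadratic equations. Since $S\not\subset\IP^3$, we have
$\dim C\leq1$. Thus $C$ is a complete intersection curve of degree $4$ and
arithmetic genus $1$. It is a divisor on $S$, and $C^2=0$ by adjunction.

(c)$\Rightarrow$(a) follows from the last assertion of
Proposition~\ref{prop:pencil}, and (b)$\Rightarrow$(d) from \eqref{eq:perp}.

(d)$\Rightarrow$(b). Special surfaces satisfy (b), so assume that $S$ is
ordinary. By \eqref{eq:perp} it suffices to exclude decomposable vectors of
$A(S)$ outside $\bw3V_5$. Such a vector is $(x+v)\wedge w$, with $v\in V_5$
and $[w]\in G(2,V_5)$. By the definition of $A(S)$, we have $w\in W$ and
$(q+P_v)(w,\cdot)=0$ on $W$. So $[w]$ is a point of $M$ in the vertex of
$Q_v$, contrary to Lemma~\ref{lem:vertex}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Apply Theorem~\ref{thm:OG} to $A=A(S)$. By Proposition~\ref{prop:strong},
$A\notin\Sigma$ means that $S$ is strongly smooth. In that case, by
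Lemma~\ref{lem:stratum} and Proposition~\ref{prop:pencil},
$Y_A^{\geq3}=\emptyset$ means that $S$ has no line and no quintic elliptic
pencil.
\end{proof}

\subsection{The six divisors}

\begin{lemma}\label{lem:lattice}
If $(S,H)\in\mathcal K_{10}$ has an isotropic class $E$ of degree $d$, with
$1\leq d\leq5$, then $(S,H)\in D_{e,0}$ for some positive divisor $e$ of $d$.
\end{lemma}

\begin{proof}
Let $m$ be the index of $\IZ H\oplus\IZ E$ in its saturation. Since $H$ is
primitive, the saturation has a basis $H,D$. Replacing $D$ by $\pm D+kH$, we
may assume that $e=H\cdot D$ satisfies $0\leq e\leq5$. Comparing
discriminants gives $(d/m)^2=e^2-10D^2$, so $d/m$ is an integer. The squares
of $0,\dots,5$ are distinct modulo $10$. Hence $e=d/m$ and $D^2=0$.
\end{proof}

\begin{rmk}
The saturation cannot be ignored for $d=5$, as it is in \cite{Beri}: the
lattice $\IZ H\oplus\IZ E$ has the even overlattice $\IZ H\oplus\IZ(E/5)$.
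This case lies in $D_{1,0}$, so the statement of the theorem is unaffected.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:divisors}]
(1) If $E$ is isotropic of degree $d\in\{1,2,3\}$, then (K1) gives
$h^0(E)\,h^0(H-E)\geq2(7-d)\geq8$.

Conversely, suppose that $(S,H)$ avoids the three divisors. By
Lemma~\ref{lem:lattice} there is no such $E$, and by (K3) the class $H$ is
very ample. Let $H=D+D'$, with $D$ and $D'$ effective and nonzero, and say
$H\cdot D\leq5$. We must show that $h^0(D)\,h^0(D')\leq6$. Since
$h^0(D')\leq6$, we may assume that $h^0(D)\geq2$. The moving part $N$ of
$|D|$ satisfies $0\leq10N^2\leq(H\cdot N)^2\leq25$, by the Hodge index
theorem. If $N^2=2$, then $H\cdot N=5$ and $H-2N$ has degree $0$ and square
$-2$, contrary to (K1). So $N^2=0$, and $N=kE$ as in (K2). As
$H\cdot E\geq4$, we get $k=1$ and $h^0(D)=2$. A smooth elliptic curve of
degree at least $4$ does not lie in a plane, so $h^0(D')\leq h^0(H-E)\leq3$.

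(2) By Theorem~\ref{thm:Mukai}, $S$ is a GM surface. By (1) and
Lemma~\ref{lem:lattice}, it has an isotropic class of degree $4$ exactly when
$(S,H)\in D_{4,0}$. Now apply Proposition~\ref{prop:strong}.

(3) A line has degree $1$ and square $-2$. With $H$ it spans a lattice of
squarefree discriminant $-21$, which is therefore primitive. Conversely, a
class of degree $1$ and square $-2$ is effective by (K1), so it is the class
of a line. Now apply Lemma~\ref{lem:stratum}.

(4) By Proposition~\ref{prop:pencil}, $Y_A^{\geq3}$ has a point outside
$\IP(V_5)$ exactly when $S$ has an isotropic class of degree $5$, and there
is no isotropic class of degree $1$. Now apply Lemma~\ref{lem:lattice}.
\end{proof}

\end{document}
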